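# Wilson-Loop Expectation Values with Large-Charge Insertions beyond the Planar Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the expectation value of the circular Wilson loop with insertions $Z^J$ and $\overline Z^J$ in $U(N)$ $\mathcal N=4$ super Yang–Mills theory, in the rank-$k$ symmetric representation $R$, without taking the planar limit. Starting from localization and keeping all multi-trace mixing, we prove that its logarithm equals an explicit one-parameter maximum. The error is at most $\log\dim R$ plus logarithms of the parameters, uniformly in $N$, $k$, $J$ and the coupling. The maximum coincides with the prediction of the rotating D3-brane, which we extract without regularizing the on-shell action. For the fundamental loop, the finite term $2\sqrt\lambda/\pi$ of Miwa and Yoneya is extended to a function of $J/N$ given by complete elliptic integrals.

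## 1. Introduction

The circular Wilson loop provides one of the sharpest tests of the AdS/CFT correspondence. It is described by a string world sheet in the bulk [1] and by a Gaussian matrix integral in the gauge theory [2]. Inserting $Z^J$ and $\overline Z^J$ on the loop [3] gives the string an angular momentum on $S^5$, so that a whole function of $J$ can be compared.

Miwa and Yoneya [4] constructed the Euclidean world sheet for $J\gg\sqrt\lambda$ and evaluated its action. They obtained the expected dependence on the positions of the insertions and on the shape of the loop. They also found a finite factor $e^{2\sqrt\lambda/\pi}$, which changed with the regularization and whose gauge-theory meaning they left open. In the planar limit this problem has since been solved. The string with finite $J/\sqrt\lambda$ is known [5], and localization reduces the expectation value to orthogonal polynomials in one variable [6]. Giombi, Komatsu and Offertaler [7] matched the two sides at fixed $J/\sqrt\lambda$.

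Much less is known outside the planar limit. There the insertion mixes with all multi-trace operators of lower dimension, whose number grows faster than any power of $J$. The mixing was formulated in [8], where the first non-planar correction was computed. Loops in large representations were treated in [9] for insertions of fixed charge. On the bulk side, a D3-brane carrying both a string charge $k$ and an angular momentum $J\sim N$ was found in [10]. Miwa, Sumitomo and Yoshida [11] continued it to Euclidean signature and recovered the dependence on positions and shape. The remaining factor is exponentially large in $N$, and to our knowledge it has not been computed in the gauge theory.

In this note we determine that factor on both sides. The main result is the two-sided inequality (13), valid for all $N$, $k$, $J$ and all couplings. It avoids solving the mixing problem. An upper bound follows from making no multi-trace subtractions, and a lower bound from allowing more subtractions than the theory contains. The two bounds have the same exponent. The gauge-theory argument takes the localization rules of [6, 8, 9, 12] as input and is rigorous from there on. The bulk argument is semi-classical.

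## 2. Rotating branes and the bulk prediction

Let $R$ be the rank-$k$ symmetric representation of $U(N)$, and let $\lambda=g^2N$. We study

$$
G_J=\frac1{\dim R}\Big\langle {\rm Tr}_R\,\mathcal P\Big[e^{\oint_C ds\,(iA_\mu\dot x^\mu+|\dot x|\phi_4)}\,Z(\vec x_+)^J\,\overline Z(\vec x_-)^J\Big]\Big\rangle . \tag{1}
$$

Here $C$ is a circle, $|\vec x_+-\vec x_-|=2\ell$, and $Z=(\phi_5+i\phi_6)/\sqrt2$. All fields act in $R$. The case $k=1$ is the operator of [4], with a normalized trace. The scalars are normalized by their coupling to the loop, and products of $Z$'s are non-singular. Hence (1) has no free normalization.

We first define the function that will appear on both sides. Put $\kappa=k\sqrt\lambda/4N$. For real $y$, define $\eta>0$, $0<\theta<\pi$ and $V$ by

$$
\zeta\equiv y+i\kappa=\cosh(\eta+i\theta),\qquad V(y)=\sinh2\eta\,\cos2\theta-2\eta . \tag{2}
$$

Then $V$ is even and $V'(y)=4y\tanh\eta$. Write $\langle F\rangle_c=\frac1\pi\int_0^\pi F(c\cos\vartheta)\,d\vartheta$ for the average in the arcsine measure $\omega_c$ on $[-c,c]$. We set

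$$
S_J=\max_{c>0}\Big\{J\log\frac{k^2\lambda c^2}{32\pi^2\ell^2}-N\langle V\rangle_c\Big\}. \tag{3}
$$

Since $2\cosh\eta=|\zeta-1|+|\zeta+1|$, the function $\eta$ increases with $|y|$. Therefore

$$
n(c)\equiv2N\langle y^2\tanh\eta\rangle_c \tag{4}
$$

increases from $0$ to $\infty$. We denote its inverse by $c_n$. The maximum in (3) is attained at $c=c_J$.

On the bulk side we use the metric

$$
ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,(d\chi^2+\sin^2\!\chi\,d\Omega_2^2)+d\theta^2+\cos^2\!\theta\,d\psi^2 .
$$

The loop is mapped to two lines at $\chi=0,\pi$, with $\theta=\pi/2$. The angle $\theta$ will turn out to be that of (2). The D3-brane wraps $t$, the $S^2$ and a curve in $(\rho,\chi,\theta)$, and it rotates as $\psi=\Omega t$. Abbreviate

$$
r=\sinh\rho\sin\chi,\qquad X=\sinh\rho\cos\chi,\qquad D=\cosh^2\!\rho-\Omega^2\cos^2\!\theta ,
$$

and let $dl^2=d\rho^2+\sinh^2\!\rho\,d\chi^2+d\theta^2$. After the electric field is eliminated in favor of the string charge $k$, the Born–Infeld and Wess–Zumino terms of [10, 11] give

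$$
L=-\frac{2N}{\pi}\int\Big[\sqrt{(r^4+\kappa^2)D}\;dl-r^2\sinh^2\!\rho\;d\chi\Big]. \tag{5}
$$

We rederive the solution of [10] in a form that displays its momenta. Set $\Omega=1$ and consider the one-form $\beta=r^2\sinh^2\!\rho\,d\chi-\kappa\,d(X\sin\theta)$. Its components are

$$
\beta_\rho=-\kappa\cosh\rho\cos\chi\sin\theta,\qquad \beta_\chi=r^2\sinh^2\!\rho+\kappa r\sin\theta,\qquad \beta_\theta=-\kappa X\cos\theta .
$$

Its norm in the metric $dl^2$ obeys

$$
(r^4+\kappa^2)D-|\beta|^2=r^2(r\sin\theta-\kappa)^2 .
$$

So the integral in (5) is bounded below by the end-point term $-\kappa\int d(X\sin\theta)$. The bound is saturated by curves that lie on $r\sin\theta=\kappa$ and have tangent vector dual to $\beta$. This flow preserves the surface $r\sin\theta=\kappa$ and conserves $\cosh\rho\cos\theta$. The solutions are therefore

$$
r\sin\theta=\kappa,\qquad \cosh\rho\cos\theta=c . \tag{6}
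$$

Now put $r=\sinh\eta$ and $y=\cosh\eta\cos\theta$. The first equation of (6) becomes the relation (2). The second becomes $y^2+X^2\cos^2\theta=c^2$, so we may write

$$
y=c\sin\vartheta,\qquad X\cos\theta=c\cos\vartheta,\qquad 0<\vartheta<\pi .
$$

Let $\sigma$ be the flow parameter, so that $dl=|\beta|\,d\sigma$. From $d\theta/d\sigma=\beta_\theta$ we find $d\vartheta/d\sigma=(r^4+\kappa^2)/(r\cosh\eta)$. The angular momentum is

$$
J=\frac{\partial L}{\partial\Omega}=\frac{2N}{\pi}\int(r^4+\kappa^2)\cos^2\!\theta\;d\sigma=\frac{2N}{\pi}\int_0^\pi y^2\tanh\eta\;d\vartheta=n(c). \tag{7}
$$

Thus the integration constant of the brane is the maximizer in (3).

The finite part of the Euclidean action depends on the boundary terms and cutoffs, as [4] showed. We avoid this difficulty by computing the ratio $G_{J+1}/G_J$. Tilting the scalar coupling of the loop inserts $\phi_5$ or $\phi_6$. In the bulk, the response to this tilt is the momentum conjugate to $\theta$ at the end of the brane. Its magnitude is $(2N/\pi)|\beta_\theta|\to2N\kappa c/\pi$, and its direction rotates with $\psi$. Hence the classical value of $Z$ on the line has a single frequency and modulus

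$$
|Z|=\frac{k\sqrt\lambda\,c}{2\sqrt2\,\pi}.
$$

Let $|J\rangle$ be the normalized state created by $Z^J$. Since $Z\cdot Z^J=Z^{J+1}$, we have exactly

$$
|\langle J+1|Z|J\rangle|^2=(2\ell)^2\,G_{J+1}/G_J .
$$

Semi-classically, this matrix element is the Fourier coefficient of the classical $Z$, obtained by averaging over the orbit as in [7]. We conclude that

$$
\frac{d\log G_J}{dJ}\simeq\log\frac{k^2\lambda c_J^2}{32\pi^2\ell^2}=\frac{dS_J}{dJ}. \tag{8}
$$

At $J=0$ the brane is that of Drukker and Fiol [13], which gives

$$
\log G_0\simeq2N\big(\kappa\sqrt{1+\kappa^2}+{\rm arcsinh}\,\kappa\big)=-NV(0)=S_0 .
$$

The bulk prediction is therefore $\log G_J\simeq S_J$, with no adjustable constant.

## 3. Computing the expectation value at finite $N$

We use two published rules.

(a) On a unit $S^2$ containing $C$, correlators of the loop and the twisted scalar $\tilde\Phi$ are those of two-dimensional Yang–Mills theory in the zero-instanton sector, with $g_{2d}^2=-g^2/2\pi$. The field $\tilde\Phi$ acts as the electric field. Its insertion on the loop is the derivative with respect to the enclosed area $A$ [6, 12].

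(b) The charge-$J$ insertion is the $J$-fold product of $\tilde\Phi$ minus its projection on all operators with fewer fields, multi-trace operators included. Its two-point function is $(-\frac12)^J(2\ell)^{2J}G_J$ [6, 8, 9].

In the heat-kernel form of the two-dimensional theory, the two sides of the loop carry shifted highest weights $h$ and $h+m$. Here $m$ runs over the weights of $R$, so that $m_i\ge0$ and $\sum_i m_i=k$. With $\Delta$ the Vandermonde determinant and $s^2=-g^2$, the summand is

$$
\Delta(h)\,\Delta(h+m)\exp\Big[-\frac{s^2}{8\pi}\big(Ah^2+(4\pi-A)(h+m)^2\big)\Big].
$$

In the zero-instanton sector the sum over $h$ becomes an integral (compare Section 3 of [9]). Put $A=2\pi$ and $x=s(h+m/2)$, and continue to $s=2i\epsilon$ with $\epsilon=g/2$. Expectation values become $\frac1{\dim R}\sum_m\int d\mu_m$, where

$$
d\mu_m=\frac{e^{\epsilon^2m^2/2}}{\mathcal Z_N}\,|\Delta(x+i\epsilon m)|^2\,e^{-x^2/2}\,d^Nx,\qquad \mathcal Z_N=(2\pi)^{N/2}\prod_{j=1}^Nj!\,. \tag{9}
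$$

These measures are positive. The area derivative inserts $(ig/4\pi)\,U$, with $U=m\cdot x$.

The operators that can mix are polynomials in ${\rm tr}\,\tilde\Phi^q$ and $(\tilde\Phi^q)_R$. The latter denotes the $N\times N$ matrix power, represented on $R$. The traces on the two sides of the loop are Casimirs, hence polynomials in the power sums of $x\mp i\epsilon m$. By Gauss's law, the difference of the two Casimirs of order $q+1$ is proportional to $(\tilde\Phi^q)_R$, up to terms with fewer fields. So the operators with at most $p$ fields are spanned by the space $\mathcal A_p$ of real polynomials of weighted degree at most $p$ in

$$
\sum_i{\rm Re}\,(x_i+i\epsilon m_i)^q,\qquad \sum_i{\rm Im}\,(x_i+i\epsilon m_i)^{q+1}\qquad(\text{weight }q\ge1). \tag{10}
$$

Orthogonal projection minimizes a positive norm, so rule (b) reads

$$
G_J=\Big(\frac{g^2}{32\pi^2\ell^2}\Big)^JH_J, \tag{11}
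$$

$$
H_J=\min_{F\in U^J+\mathcal A_{J-1}}\ \frac1{\dim R}\sum_m\int F^2\,d\mu_m . \tag{12}
$$

We need only two properties of $\mathcal A_p$. It contains $1,U,\dots,U^p$, and for each $m$ its elements are polynomials in $x$ of degree at most $p$.

**Theorem.** *Let $G_J$ be given by (11) and (12). There is an absolute constant $C$ such that, for all integers $N,k,J\ge1$ and all $g>0$,*

$$
-\log\dim R-C\log(N+J+\kappa)\ \le\ \log G_J-S_J\ \le\ 5\log(J+1)+9 . \tag{13}
$$

For the proof, set $y=U/(2k\sqrt N)$ and note that $\kappa=k\epsilon/(2\sqrt N)$. We must compare $H_J$ with $(4k^2N)^Je^{\mathcal F_J}$, where

$$
\mathcal F_J=\max_c\{2J\log(c/2)-N\langle V\rangle_c\}.
$$

The one-variable tools are standard in weighted potential theory [14]. In particular, $\mathcal F_J$ is of Mhaskar–Saff type, and the decomposition into arcsine measures used below is due to Buyarov and Rakhmanov [15]. We derive what we need, since the constants must be uniform.

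For complex $w$,

$$
\langle\log|w-y|\rangle_c=\log\frac c2+\gamma_c(w),\qquad \gamma_c(w)=\log\Big|\frac{w+\sqrt{w^2-c^2}}c\Big|\ge0 , \tag{14}
$$

and $\gamma_c$ vanishes on $[-c,c]$.

By (4), $n(c)/c^2$ is increasing and is at most $N$. Moreover $y^2\tanh^2\eta=y^2-\cos^2\theta\ge y^2-1$. For $c>1$ we have $\langle|y|\,(y^2-1)_+^{1/2}\rangle_c=(c^2-1)/2$, and so $n(c)\ge N(c^2-1)$. Therefore

$$
c_n\ge c_M\sqrt{n/M}\quad(n\le M),\qquad \frac JN\le c_J^2\le1+\frac JN . \tag{15}
$$

For real $y$, define $\Lambda_M(y)=2\int_0^M\gamma_{c_n}(y)\,dn$. We claim that

$$
\Lambda_\infty(y)=N\big(V(y)-V(0)\big),\qquad \mathcal F_J=-NV(0)+2\int_0^J\log\frac{c_n}2\,dn . \tag{16}
$$

Indeed, (14) gives $\langle\gamma_b\rangle_c=\log_+(c/b)$, so that

$$
\langle\Lambda_\infty\rangle_c=2\int_0^{n(c)}\log(c/c_n)\,dn .
$$

Its derivative with respect to $\log c$ is $2n(c)=N\langle yV'\rangle_c$. Thus the two sides of the first identity have equal arcsine averages for every $c$. They are continuous and even, so they coincide by Abel inversion. The second identity follows on setting $c=c_J$.

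### 3.1 Bound I: from above

We first show that, for every weight $m$, the tails of $y$ are controlled by $V$. Shifting $x\to x+am$ gives

$$
\int e^{aU}d\mu_m=\frac{e^{(a^2+\epsilon^2)m^2/2}}{\mathcal Z_N}\int\Delta\big(x+(a+i\epsilon)m\big)\,\Delta\big(x+(a-i\epsilon)m\big)\,e^{-x^2/2}d^Nx .
$$

The polynomials $(m\cdot\partial)^q\Delta$ are harmonic and homogeneous of distinct degrees. They are therefore orthogonal for the Gaussian weight. Expanding both factors shows that the integral depends on $a$ and $\epsilon$ only through $\tau^2=a^2+\epsilon^2$. It thus equals $\mathbb E\,e^{\tau m\cdot x}$, where the $x_i$ are the unordered eigenvalues of the Gaussian unitary ensemble (GUE).

The vector $m/k$ is a probability vector. By convexity and permutation symmetry, $\mathbb E\,e^{\tau m\cdot x}\le\mathbb E\,e^{Tx_1}$ with $T=k\tau$. The last expression is the Laguerre formula of [2]. For any $p>0$ we obtain

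$$
\int e^{aU}d\mu_m\le e^{T^2/2}\sum_{j=0}^{N-1}\binom{N-1}{j}\frac{T^{2j}}{(j+1)!}\le e^{T^2/2}\,(1+p)^Ne^{T^2/p}. \tag{17}
$$

Given $y_0=\cosh\eta\cos\theta\ge0$ as in (2), choose $a$ so that $aU=4Ny\sinh\eta\cos\theta$. Then $T^2=4N\sinh^2\eta$. For $p=e^{2\eta}-1$, the right side of (17) is $e^{N(2\eta+\sinh2\eta)}$. Markov's inequality gives

$$
\mu_m(y\ge y_0)\le e^{-2N\sinh2\eta\cos^2\theta+N(2\eta+\sinh2\eta)}=e^{-NV(y_0)} .
$$

The same bound holds for the negative tail. By (16),

$$
\mu_m(\Lambda_\infty\ge u)\le2e^{-NV(0)-u}\qquad(u\ge0). \tag{18}
$$

Next put $M=J+1$ and $b=c_{M+1}$. For $n\le M+1$ and real $y$ we have

$$
0\le\gamma_{c_n}(y)-\gamma_b(y)\le\log(2b/c_n).
$$

The lower inequality gives $2\gamma_b\le\Lambda_\infty-\Lambda_M$. The upper inequality and (15) give

$$
\Lambda_M\le2M\gamma_b+\int_0^{M+1}\log\frac{4(M+1)}{n}\,dn\le M(\Lambda_\infty-\Lambda_M)+3(M+1).
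$$

Hence $\Lambda_M\le\frac M{M+1}\Lambda_\infty+3$. Integrating this against (18) yields

$$
\int e^{\Lambda_M}d\mu_m\le2e^3(M+1)\,e^{-NV(0)} . \tag{19}
$$

We now construct a trial polynomial. The measure $\nu=\int_0^M\omega_{c_n}dn$ has mass $M$. Choose $y_1<\dots<y_J$ dividing the real line into $M$ intervals of unit $\nu$-mass, and let $P(y)=\prod_j(y-y_j)$.

Suppose $y$ lies in the interval $I$. Each $y_j$ is at least as close to $y$ as every point of the adjacent interval on its far side. These $J$ intervals are all the intervals except $I$. Therefore

$$
\log|P(y)|\le\int\log|y-v|\,d\nu(v)-\int_I\log|y-v|\,d\nu(v).
$$

The $\omega_c$-mass of an interval of length $2u$ is largest at the edge of the support, and is at most $\sqrt{u/c}$. By (15), $\nu([y-u,y+u])\le\frac43M\sqrt{u/c_M}$. Taking $\delta=c_M/M^2$, we get

$$
\int_I\log|y-v|\,d\nu(v)\ge\log\delta-\int_0^\delta\nu([y-u,y+u])\frac{du}u\ge\log\delta-\frac83 .
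$$

Together with (14), this gives

$$
P(y)^2\le e^{16/3}\,\frac{M^4}{c_M^2}\exp\Big[2\int_0^M\log\frac{c_n}2\,dn+\Lambda_M(y)\Big]. \tag{20}
$$

The range $J\le n\le M$ contributes a factor at most $c_M^2/4$. Combining (16), (19) and (20), we find for every $m$

$$
\int P^2d\mu_m\le e^{25/3}M^5e^{\mathcal F_J}.
$$

The function $F=(2k\sqrt N)^JP(y)$ is admissible in (12). This proves the upper bound in (13).

### 3.2 Bound II: from below

Keep only the weight $m=(0,\dots,0,k)$ in (12). Then $x_N=2\sqrt N\,y$, and we write $x_j=2\sqrt N\,\xi_j$ for $j<N$. The measure (9) becomes

$$
d\mu_m=\sqrt{\frac{2N}\pi}\,\frac{(4N)^{N-1}}{N!}\,e^{-2N{\rm Re}\,\zeta^2}\prod_{j<N}|\zeta-\xi_j|^2\;dy\;d\mathbb P(\xi), \tag{21}
$$

where $\mathbb P$ is the eigenvalue distribution of the GUE of size $N-1$, rescaled in this way.

For fixed $\xi$, any admissible $F$ is $(2k\sqrt N)^J$ times a monic polynomial $P$ of degree $J$ in $y$. Its lower coefficients depend on $\xi$, and we allow them to be arbitrary. By (14), $\langle\log P^2\rangle_c\ge2J\log(c/2)$. Jensen's inequality and $\langle\log\sin\vartheta\rangle_c=-\log2$ then give Szegő's inequality for any positive weight $W$:

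$$
\int P^2W\,dy\ge\pi c\,\langle P^2W\sin\vartheta\rangle_c\ge\frac{\pi c}2\Big(\frac c2\Big)^{2J}e^{\langle\log W\rangle_c}. \tag{22}
$$

We take $c=c_J$ and apply Jensen's inequality once more, to the average over $\xi$. It remains to bound $\mathbb E\sum_j\mathsf h(\xi_j)$ from below, where

$$
\mathsf h(\xi)=\langle\log|\zeta-\xi|^2\rangle_c=2\log\frac c2+2\gamma_c(\xi-i\kappa).
$$

This function is even and increases with $|\xi|$, because the level sets of $\gamma_c$ are confocal ellipses.

Let $\varrho$ be the semicircle law on $[-1,1]$. We use the theorem of Götze and Tikhomirov [16]. For the GUE of size $N$, scaled to this interval, the expected number of eigenvalues in any half-line differs from $N$ times its $\varrho$-mass by at most an absolute constant.

The $\xi_j$ are distributed as the eigenvalues of a principal minor of that matrix, and so they interlace with its eigenvalues. Thus, for an absolute constant $C_1$,

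$$
\mathbb E\,\#\{j:|\xi_j|>u\}\ge N\varrho(|\xi|>u)-C_1 .
$$

Multiply by $\mathsf h'(u)\ge0$ and integrate over $0<u<1$. The omitted range $u>1$ contributes non-negatively to the left side, so

$$
\mathbb E\sum_{j<N}\mathsf h(\xi_j)\ge N\!\int\mathsf h\,d\varrho-\mathsf h(0)-C_1\big(\mathsf h(1)-\mathsf h(0)\big). \tag{23}
$$

The logarithmic potential of the semicircle is

$$
\int\log|\zeta-\xi|^2d\varrho(\xi)=2\,{\rm Re}\,\zeta^2-V(y)-1-\log4 .
$$

From (14) and (15) we also have

$$
e^{\mathsf h(0)}\le(\kappa+c)^2,\qquad \mathsf h(1)-\mathsf h(0)\le2\log\frac{2+2\kappa+c}{\kappa+c}\le\log16N .
$$

Substituting these into (21)–(23), and using $N!\le e\sqrt N\,N^Ne^{-N}$, we arrive at

$$
H_J\ge\frac{c}{9N(16N)^{C_1}(\kappa+c)^2}\;\frac{(4k^2N)^Je^{\mathcal F_J}}{\dim R}. \tag{24}
$$

By (15), $N^{-1/2}\le c\le\sqrt{1+J}$. The first factor in (24) is therefore at least $(N+J+\kappa)^{-C}$. This completes the proof of (13). $\square$

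### 3.3 Comparison with branes and strings

The D3-brane description applies when $N,\lambda\to\infty$ with $\kappa$ and $J/N$ fixed. Then $k/N=4\kappa/\sqrt\lambda\to0$, and so

$$
\log\dim R\le k\log\frac{e(N+k)}{k}=o(N).
$$

The theorem gives

$$
\lim\frac1N\log\Big[G_J\Big(\frac{32\pi^2\ell^2}{k^2\lambda}\Big)^J\Big]=\max_c\Big\{\frac JN\log c^2-\langle V\rangle_c\Big\}. \tag{25}
$$

This is the bulk prediction of Section 2, for all values of both parameters. It was suggested in [11] that for $J\sim N$ the insertion might have to be replaced by a dual giant graviton operator. Equation (25) shows that $Z^J$ itself reproduces the brane.

For the fundamental loop we expand in $\kappa$. Since $V$ is harmonic in $(y,\kappa)$,

$$
-\partial_\kappa^2\langle V\rangle_c=4\Big\langle{\rm Re}\,\frac{\zeta}{\sqrt{\zeta^2-1}}\Big\rangle_c=4-2\int\xi\,\mathsf h'(\xi)\,d\omega_1(\xi).
$$

The middle expression is positive and the last is at most $4$. At $\kappa=0^+$, the average $\langle V\rangle_c$ equals $V_0(c)$, which is $0$ for $c\le1$ and $c^2-1-\log c^2$ for $c\ge1$. The first derivative there is $-\partial_\kappa\langle V\rangle_c=4f(c)$, where

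$$
f(c)=\big\langle(1-y^2)_+^{1/2}\big\rangle_c=\frac2\pi\times\begin{cases}E(c),&c\le1,\\[2pt] c\,E(1/c)-(c-1/c)\,K(1/c),&c\ge1.\end{cases} \tag{26}
$$

Here $K$ and $E$ are complete elliptic integrals with the indicated modulus. Taylor's theorem now gives, for $k=1$,

$$
0\le S_J-\max_c\Big\{J\log\frac{\lambda c^2}{32\pi^2\ell^2}-NV_0(c)+\sqrt\lambda\,f(c)\Big\}\le\frac{g^2}8 . \tag{27}
$$

For fixed $J/\sqrt\lambda$, the maximum in (27) has $c<1$ and $J=(\sqrt\lambda/\pi)\big(K(c)-E(c)\big)$. This is the planar branch studied in [5, 7]. The branch $c>1$ lies beyond the planar limit.

To describe it, fix $g$ and let $N\to\infty$ with $J/\sqrt\lambda\to\infty$ and $\log J=o(\sqrt\lambda)$. Let $B(c)$ denote the first two terms in the braces of (27). Its maximum is at $\bar c^{\,2}=1+J/N$. Since $f$ is decreasing, the maximizer $c_*$ of the full expression satisfies $c_*\le\bar c$.

For $c\le\bar c$ we have $dB/d\log c^2\ge J(1-c^2/\bar c^{\,2})$. Writing $\delta=\log(\bar c^{\,2}/c_*^2)$ and using $0\le f\le1$, we obtain

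$$
J(\delta-1+e^{-\delta})\le B(\bar c)-B(c_*)\le\sqrt\lambda .
$$

Thus $\delta\to0$, and $f(c_*)-f(\bar c)\to0$ because $f$ is uniformly continuous in $\log c$. The maximum in (27) lies between $B(\bar c)+\sqrt\lambda f(\bar c)$ and $B(\bar c)+\sqrt\lambda f(c_*)$. With (13) and Stirling's formula, this gives

$$
G_J=\Big(\frac{g^2}{32\pi^2\ell^2}\Big)^J\,\frac{(N+J)!}{N!}\,\exp\Big\{\sqrt\lambda\,\Big[f\Big(\sqrt{1+J/N}\Big)+o(1)\Big]\Big\}. \tag{28}
$$

Up to a polynomial factor, $(N+J)!/N!$ is the norm of a dual giant graviton [17]. The exponential is the contribution of the two strings that join it to the boundary. This is the shape taken by (6) for $c>1$ and small $\kappa$, as observed in [11].

For $J\ll N$ we have $f\to2/\pi$. The exponential then reduces to the finite factor $e^{2\sqrt\lambda/\pi}$ found in the first regularization of [4]. As $J/N$ grows, the exponent decreases monotonically, and it behaves as $\frac12\sqrt{\lambda N/J}$ for $J\gg N$.

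## 4. Conclusion

Given the localization rules, the single formula (3) determines the Wilson loop with $Z^J$ and $\overline Z^J$ insertions for all $N$, $k$, $J$ and $\lambda$, within the bounds (13). It contains the tunneling string of Miwa and Yoneya, the planar large-charge exponent and the Drukker–Fiol brane as limits. It extends them to the rotating D3-brane, in (25), and to strings ending on a dual giant graviton, in (28). Multi-trace mixing does not affect the leading exponent.

The prefactor is not determined here. For $k=1$ the lower bound loses a power of $N$, so (13) resolves terms of order $\sqrt\lambda$ only when $\sqrt\lambda\gg\log(N+J)$. This includes the limit of fixed string coupling, but it does not replace the exact planar formulas of [6] at finite $\lambda$. It would be interesting to find the exact dependence on $\lambda$ at fixed $J/N$. Another open problem is the extension to antisymmetric representations. The convexity argument of Section 3.1 can be adapted to other weights, but a matching lower bound would have to follow many eigenvalues at once.
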